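\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Lh}{\widehat{L}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\intr}{int}

\begin{document}

\title{All semilattices of definable sets in continuous logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\varnothing$-definable sets in one variable of a continuous first-order theory form a bounded join-semilattice. Hanson showed that every non-trivial finite semilattice arises in this way from a superstable theory. We show that every non-trivial bounded join-semilattice $L$ arises from a weakly minimal theory with trivial geometry, in a language of cardinality at most $\aleph_0+|L|$. We then take the Hausdorff metric into account. Up to isometric isomorphism, the semilattices of definable sets of ultrametric theories in languages of cardinality at most $\kappa$ are exactly the non-trivial complete ultrametric semilattices of density at most $\kappa$, and weakly minimal theories again realize all of them. In particular, the infinite semilattices that Hanson obtained from stable theories come from superstable theories in languages of the same size, which answers a question of his.
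\end{abstract}

\maketitle

\section*{Introduction}

In continuous first-order logic \cite{BBHU}, a closed set is called \emph{definable} when the distance to it is given by a formula or a uniform limit of formulas. We identify the $\varnothing$-definable sets in one variable of a complete theory $T$ with closed subsets of $S_1(T)$, and we write $\Ds(T)$ for the collection of them. This collection contains $\varnothing$ and $S_1(T)$ and is closed under finite unions, but it need not be closed under intersections. So the Boolean algebra of discrete logic is replaced by a bounded join-semilattice. In discrete logic, Stone duality shows that every non-trivial Boolean algebra occurs, even for a weakly minimal theory. We will prove the corresponding statement for continuous logic.

The problem of determining which semilattices occur was raised by Hanson \cite{HanSemi}. He had shown earlier that every compact topometric space with an open metric is $S_1(T)$ for a stable $T$ \cite[Thm.~5.2]{HanTopo}, so a semilattice that occurs at all occurs for a stable theory. On the other hand, $\omega$-stable theories always have an abundance of definable sets \cite{HanThesis}. The main theorem of \cite{HanSemi} concerns the intermediate case: every non-trivial \emph{finite} lattice is $\Ds(T)$ for a weakly minimal, hence superstable, theory $T$ with trivial geometry. That paper also realizes successor ordinals, their reverses, one semilattice that is not a lattice, and the lattices of filters on countable meet-semilattices. For these it obtains only stable theories, and \cite[Question~2.1]{HanSemi} asks whether the type spaces used, or failing that their semilattices, come from superstable theories. We know of no subsequent work on the problem.

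Our first result, Theorem~\ref{thm:all}, removes the finiteness hypothesis. \emph{Every} non-trivial bounded join-semilattice $L$ is isomorphic to $\Ds(T)$ for a weakly minimal theory $T$ with trivial geometry, in a language of cardinality at most $\aleph_0+|L|$. Thus the semilattice axioms are the only constraint on $\Ds(T)$, and superstability adds none.

There is a finer problem, because $\Ds(T)$ carries the Hausdorff metric and can be larger than the language of $T$. Our second result, Theorem~\ref{thm:metric}, solves it for ultrametric theories. For each infinite $\kappa$, it characterizes up to isometric isomorphism the semilattices $\Ds(T)$ with $T$ ultrametric in a language of cardinality at most $\kappa$, and it realizes each of them by a weakly minimal theory with trivial geometry. As abstract semilattices, they are the non-trivial inverse limits of sequences of semilattices of cardinality at most $\kappa$. The two theorems together answer the semilattice part of Hanson's question affirmatively, with his bounds on the languages. We also show that the isometric realization theorem fails for general metrics.

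The constructions owe much to \cite{HanSemi}. From there we take the idea of a type space as a circuit of gates soldered at crisp points, the use of a type space as a model of its own theory, and the device of two auxiliary copies of a space that approach it in turn. Hanson builds infinite circuits by adding points at infinity, and at that step his proof of superstability ceases to apply. We instead let the gates vary continuously over the compact dual of $L$, in the sense of Hofmann, Mislove and Stralka \cite{HMS}. The circuit is then compact from the start, and the duality identifies its definable sets with the elements of $L$. Weak minimality comes from a general criterion that is preserved by every operation we use.

\section{Arbitrary semilattices of definable sets}\label{sec:all}

All theories are complete and one-sorted, and all metrics and pseudometrics take values in $[0,1]$. A \emph{semilattice} is a join-semilattice with a least element $0$ and a greatest element $1$. It is \emph{non-trivial} if $0\neq1$. Homomorphisms preserve $\vee$, $0$ and $1$.

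A \emph{topometric space} \cite{BY} is a topological space with a lower semi-continuous metric that refines the topology. Topological terms refer to the topology unless we say otherwise. We write $A^{<r}$ for the set of points at distance less than $r$ from some point of $A$, and we put $d(x,\varnothing)=1$. The metric is \emph{open} if $U^{<r}$ is open for all open $U$ and all $r>0$. Every $S_1(T)$ is a compact topometric space with an open, complete metric.

\begin{fact}\label{fact:def}
Let $X$ be a compact topometric space with an open metric and let $D\subseteq X$ be closed. Then $D\subseteq\intr(D^{<r})$ for all sufficiently small $r>0$ if and only if $d(\cdot,D)$ is continuous. If $X=S_1(T)$, these conditions hold if and only if $D$ is definable.
\end{fact}
\begin{proof}
By \cite[Fact~1.1]{HanSemi}, the first condition holds if and only if every $D^{<r}$ is open, that is, $d(\cdot,D)$ is upper semi-continuous. Lower semi-continuity is automatic by compactness. The last statement is \cite[Prop.~9.19]{BBHU}.
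\end{proof}

In any such $X$ we call these sets \emph{definable}, and we write $\Ds(X)$ for their semilattice. The Hausdorff metric on it is
\[
d_H(D,E)=\sup_{x\in X}|d(x,D)-d(x,E)|.
\]
A uniform limit of distance predicates is a distance predicate \cite[Sec.~9]{BBHU}, so $\Ds(T)$ is complete. If the language of $T$ has cardinality at most $\kappa\geq\aleph_0$, then $\Ds(T)$ has density at most $\kappa$, since it embeds isometrically in $C(S_1(T))$.

\subsection{Layered spaces}

All of our type spaces will belong to the following class.

\begin{defn}
A non-empty compact Hausdorff space $X$ with a pseudo-ultrametric $d$ is \emph{layered} if
\begin{itemize}
\item[(L1)] for each $s\in[0,1)$, the set $R_s=\{(x,y):d(x,y)\leq s\}$ is closed in $X^2$ and the restriction of $d$ to $R_s$ is continuous, and
\item[(L2)] $U^{<r}$ is open for all open $U$ and all $r>0$.
\end{itemize}
The \emph{layers} of $X$ are the open unit balls $B(x)=\{y:d(x,y)<1\}$. A point $x$ is \emph{$r$-isolated} if $d(x,y)\geq r$ for all $y\neq x$, and \emph{crisp} if it is $1$-isolated.
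\end{defn}

The layers partition $X$, and points in different layers are at distance $1$. Suppose that $d$ is a metric. The closed sets $R_s$ then decrease to the diagonal as $s\to0$. By compactness, $d$ refines the topology and every continuous real function on $X$ is uniformly continuous for $d$. So $X$ is a compact topometric space with an open metric. Moreover $d$ is continuous on each closed ball of radius less than $1$. Hence these balls are metrically compact, and $d$ is complete.

\begin{lem}\label{lem:operations}
\leavevmode
\begin{enumerate}
\item Let $P$ be a non-empty compact Hausdorff space and $F$ a non-empty finite set. Let $(\rho_p)_{p\in P}$ be pseudo-ultrametrics on $F$ such that each $\rho_p(i,j)$ is continuous in $p$. Put $d((p,i),(p,j))=\rho_p(i,j)$, and let points over different elements of $P$ have distance $1$. Then $P\times F$ is layered.
\item A product of two layered spaces, with the maximum of the two distances, is layered. So is any non-empty closed union of layers in a layered space.
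\item Let $Y$ be layered, and let $q:Y\to X$ be the quotient by a closed equivalence relation $\approx$. Assume either that $\approx$ is $R_0$, or that $d$ is a metric and every class with more than one element consists of crisp points. Then setting $d(qy,qy')=d(y,y')$ for $qy\neq qy'$ defines an ultrametric that makes $X$ layered, and
\begin{equation}\label{eq:quotient}
d(qy,D)=d(y,q^{-1}D)\qquad\text{for all $y\in Y$ and $D\subseteq X$.}
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
In (L2) only $r\leq1$ needs checking.

For 1, the set $R_s$ is a finite disjoint union, indexed by $F^2$, of closed sets on which $d$ is continuous. A point $(p,i)$ lies in $U^{<r}$ exactly when $(p,j)\in U$ and $\rho_p(i,j)<r$ for some $j$. This is an open condition.

For 2, (L1) is immediate. For (L2), use $(U\times V)^{<r}=U^{<r}\times V^{<r}$ in a product, and $(U\cap Y)^{<r}=U^{<r}\cap Y$ when $Y$ is a union of layers.

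For 3, the quotient is compact Hausdorff because $\approx$ is closed. Under either assumption, $d(y,y')$ depends only on $qy$ and $qy'$ when these are distinct, and it is then positive. This gives an ultrametric satisfying \eqref{eq:quotient}. By \eqref{eq:quotient}, $q^{-1}(U^{<r})=(q^{-1}U)^{<r}$, which proves (L2). For $s<1$, the map $q\times q$ takes the set $R_s$ of $Y$ onto the set $R_s$ of $X$ and preserves the value of $d$ there. A continuous surjection of compact Hausdorff spaces is a quotient map, so (L1) follows.
\end{proof}

Following \cite{HanSemi}, we call the second kind of quotient in part 3 \emph{soldering}. Note that we allow infinitely many points to be soldered at once. By \eqref{eq:quotient}, $D\mapsto q^{-1}D$ identifies $\Ds(X)$ isometrically with the $\approx$-invariant members of $\Ds(Y)$.

\subsection{Gates and circuits}

We need only one kind of gate. It behaves like the `if and only if' gate that Hanson mentions and sets aside in \cite[Sec.~1.1]{HanSemi}.

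\begin{defn}
The \emph{gate} $G$ is the interval $[-1,1]$ with its usual topology and with the metric in which $d(t,-t)=|t|$ and all other distances between distinct points are $1$.
\end{defn}

The gate is layered, by Lemma~\ref{lem:operations} parts 1 and 3 applied to $[0,1]\times\{+,-\}$. Its crisp points are $-1$, $0$ and $1$.

\begin{lem}\label{lem:gate}
The definable subsets of $G$ are $\varnothing$, $[0,1]$, $[-1,0]$ and $G$.
\end{lem}
\begin{proof}
The distance functions of these sets are $1$, $\max(-t,0)$, $\max(t,0)$ and $0$, which are continuous. Conversely, let $D$ be definable and put $f=d(\cdot,D)$. On $(0,1]$ the continuous function $f(t)/t$ takes values in $\{0\}\cup[1,\infty)$. So $(0,1]$ is contained in $D$ or disjoint from it, and the same holds for $[-1,0)$. If one of the two is contained in $D$, then $0\in D$ because $D$ is closed. If neither is, then $f=1$ away from $0$, so $0\notin D$.
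\end{proof}

Fix a non-trivial semilattice $L$. A \emph{character} of $L$ is a homomorphism $L\to\{0,1\}$. The characters form a closed subset $\Lh$ of $\{0,1\}^L$, which is closed under the pointwise maximum $\vee$. For each $b\neq1$ there is a character vanishing exactly on $\{c:c\leq b\}$, so characters separate the points of $L$. We write $\top$ for the character vanishing only at $0$.

The next lemma is a form of the duality between discrete semilattices and compact zero-dimensional semilattices \cite{HMS}. We include the short proof.

\begin{lem}\label{lem:duality}
Let $A\subseteq\Lh$ be clopen. Suppose that, for all $\chi,\psi\in\Lh$, we have $\chi\vee\psi\in A$ if and only if $\chi\in A$ or $\psi\in A$. Then $A=\{\chi:\chi(a)=1\}$ for some $a\in L$.
\end{lem}
\begin{proof}
If $A=\Lh$, take $a=1$. Otherwise $N=\Lh\setminus A$ is non-empty, directed and closed, so it contains its pointwise supremum $\psi$. It is also downward closed in $\Lh$, so $N=\{\chi:\chi\leq\psi\}$. Therefore $A$ is the union of the open sets $\{\chi:\chi(b)=1\}$ over all $b$ with $\psi(b)=0$. Since $A$ is compact, finitely many $b$ suffice. Let $a$ be their join.
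\end{proof}

\begin{defn}
Give $\Lh$ the $\{0,1\}$-valued metric. The \emph{label} of $(\chi,\psi,t)\in\Lh\times\Lh\times G$ is
\[
\lambda(\chi,\psi,t)=
\begin{cases}
\chi & \text{if } t>0,\\
\chi\vee\psi & \text{if } t=0,\\
\psi & \text{if } t<0.
\end{cases}
\]
The \emph{circuit} $\X(L)$ is obtained from $\Lh\times\Lh\times G$ by soldering together any two points of $\Lh\times\Lh\times\{-1,0,1\}$ that have the same label. The images of these points are the \emph{vertices} of $\X(L)$. For $a\in L$, we put
\[
E_a=\{x\in\X(L):\lambda(x)(a)=1\}.
\]
\end{defn}

The label is continuous on the closed set $\Lh\times\Lh\times\{-1,0,1\}$, so the soldering relation is closed. Thus $\X(L)$ is layered by Lemma~\ref{lem:operations}. The vertices are crisp, and $\lambda$ identifies the set of vertices homeomorphically with $\Lh$. Passing to a Hausdorff continuous image of a compact Hausdorff space does not increase the weight, so $\X(L)$ has weight at most $\aleph_0+|L|$.

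\begin{prop}\label{prop:circuit}
The map $a\mapsto E_a$ is an isomorphism from $L$ onto $\Ds(\X(L))$.
\end{prop}
\begin{proof}
The preimage of $E_a$ meets the gate $\{(\chi,\psi)\}\times G$ in $\varnothing$, $[0,1]$, $[-1,0]$ or $G$, according as $(\chi(a),\psi(a))$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. This pair is locally constant in $(\chi,\psi)$, and distinct gates are at distance $1$. So the preimage is closed and has a continuous distance function, whence $E_a$ is definable. The map $a\mapsto E_a$ is a homomorphism because labels are characters. It is injective because characters separate points.

Now let $D$ be definable. On the vertices, $d(\cdot,D)$ is continuous and $\{0,1\}$-valued, so $A=D\cap\Lh$ is clopen in $\Lh$. Each gate is a union of layers, so the preimage of $D$ meets it in a definable subset of $G$. By Lemma~\ref{lem:gate}, $D=\lambda^{-1}(A)$, and $\chi\vee\psi\in A$ if and only if $\chi\in A$ or $\psi\in A$. By Lemma~\ref{lem:duality}, $D=E_a$ for some $a$.
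\end{proof}

\subsection{Weak minimality}

We say that a theory is \emph{weakly minimal} if it is stable, its models are not compact, and every $1$-type that forks over $\varnothing$ is algebraic. It has \emph{trivial geometry} if $\acl(A)=\acl(\varnothing)\cup\bigcup_{a\in A}\acl(a)$ in the home sort for every $A$.

The following proposition extends the argument of \cite[Sec.~1.3]{HanSemi} from finite circuits to layered spaces. In the terminology used there, layered spaces are autological.

\begin{prop}\label{prop:theory}
Let $X$ be a layered space whose distance is a metric. Suppose that $X$ has infinitely many layers and weight at most $\kappa\geq\aleph_0$. Then $X$ is isometrically homeomorphic to $S_1(T)$ for a superstable, weakly minimal theory $T$ with trivial geometry. The models of $T$ are ultrametric, and its language consists of at most $\kappa$ unary predicates.
\end{prop}
\begin{proof}
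Choose a set $\Fc$ of at most $\kappa$ continuous functions $X\to[0,1]$ that separates points. Let $M$ be the complete metric space $(X,d)$ with a predicate $P_f$ for each $f\in\Fc$, interpreted as the uniformly continuous function $f$. Put $T=\Th(M)$, and let $\Cf\succeq M$ be a monster model. It is ultrametric, and $M$ is not compact because it has infinitely many layers.

The type of any finite tuple in $\Cf$ is a limit of types realized in $M$. Since $\Fc$ embeds $X$ as a closed subset of $[0,1]^{\Fc}$, each $a\in\Cf$ determines a unique $\pi a\in X$ with $P_f(a)=f(\pi a)$ for all $f\in\Fc$. The point $\pi a$ depends continuously on $\tp(a)$, and $\pi$ is the identity on $M$.

\emph{Claim. For each $a\in\Cf$, the map $\pi$ takes the open unit ball $B(a)$ of $\Cf$ isometrically onto the layer of $\pi a$.}

Suppose that $d(b,c)<s<1$. Take a net $(x_i,y_i)$ in $M^2$ whose types converge to $\tp(b,c)$. This net converges to $(\pi b,\pi c)$ in $X^2$ and eventually lies in $R_s$. By (L1),
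\[
d(\pi b,\pi c)=\lim_i d(x_i,y_i)=d(b,c).
\]
So $\pi$ is isometric on $B(a)$. For surjectivity, suppose that $y\in X$ and $d(\pi a,y)<s<1$. Fix a finite $\Fc_0\subseteq\Fc$ and $\e>0$, and let $U$ be the set of $z\in X$ with $|f(z)-f(y)|<\e$ for all $f\in\Fc_0$. The formula
\[
\theta(x)=\inf_w\max\Bigl(0,\ d(x,w)-s,\ \max_{f\in\Fc_0}|P_f(w)-f(y)|\Bigr)
\]
has value at most $\e$ at every point of $M$ in $U^{<s}$. By (L2), this set is a neighborhood of $\pi a$. Approximating $\tp(a)$ by types realized in $M$ gives $\theta(a)\leq\e$. By saturation there is a $b$ with $d(a,b)\leq s$ and $\pi b=y$. This proves the claim.

Suppose that $b\neq c$ and $\pi b=\pi c$. By the claim, $B(b)$ and $B(c)$ are disjoint, and there is an isometry between them that preserves $\pi$. Exchanging the two balls by this isometry and fixing everything else gives an automorphism of $\Cf$ that sends $b$ to $c$. So $\pi$ induces a continuous bijection $S_1(T)\to X$, which is a homeomorphism by compactness. It is an isometry, because $d(b,c)\geq d(\pi b,\pi c)$ for all $b,c\in\Cf$, with equality on $M$.

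For a small set $A$, put $A^*=\bigcup_{a\in A}B(a)$. Each element of $B(a)$ is definable over $a$, since $\pi$ is injective on $B(a)$. The automorphisms just described show that
\begin{equation}\label{eq:types}
\text{if $b,c\notin A^*$ and $\pi b=\pi c$, then $\tp(b/A)=\tp(c/A)$.}
\end{equation}
Hence $|S_1(A)|\leq(|A|+1)|X|$, and $T$ is superstable.

Finally, suppose that $b\notin A^*\cup\acl(\varnothing)$. Then $\tp(b)$ has unboundedly many realizations, and so has realizations outside $(A')^*$ for every small $A'\supseteq A$. By \eqref{eq:types}, these all have the same type over $A'$. As $A'$ varies, we obtain a non-algebraic global type that extends $\tp(b/A)$ and is invariant over $\varnothing$. So $\tp(b/A)$ is non-algebraic and does not fork over $\varnothing$. This gives both $\acl(A)=A^*\cup\acl(\varnothing)$ and weak minimality.
\end{proof}

\begin{thm}\label{thm:all}
Every non-trivial semilattice $L$ is isomorphic to $\Ds(T)$ for a weakly minimal theory $T$ with trivial geometry in a language of cardinality at most $\aleph_0+|L|$.
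\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:theory} to $\X(L)$, and use Proposition~\ref{prop:circuit}.
\end{proof}

\begin{cor}\label{cor:kappa}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_0}=\kappa$. A non-trivial semilattice is isomorphic to $\Ds(T)$ for some $T$ in a language of cardinality at most $\kappa$ if and only if it has at most $\kappa$ elements. In that case $T$ can be taken to be weakly minimal with trivial geometry.
\end{cor}
\begin{proof}
A metric space of density at most $\kappa$ has at most $\kappa^{\aleph_0}$ points. The converse is Theorem~\ref{thm:all}.
\end{proof}

\section{Semilattices of definable sets in small languages}\label{sec:small}

Distinct definable subsets of $\X(L)$ are at Hausdorff distance $1$. To obtain uncountably many definable sets in a countable language, we must allow them to be close to one another. We will do this by running a circuit for a quotient of $L$ at each scale $r>0$, in such a way that the circuit at scale $r$ affects Hausdorff distances by at most $r$.

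The method handles every ultrametric theory. For other theories, and for cardinals not covered by Corollary~\ref{cor:kappa}, we do not have a classification. In particular, we leave the following open.

\begin{quest}
If $T$ is a theory in a countable language, is $\Ds(T)$ isomorphic to $\Ds(T')$ for a superstable $T'$ in a countable language?
\end{quest}

A positive answer would follow, by passing to a countable reduct, from a positive answer to \cite[Question~5.3]{HanTopo}, which asks whether every type space is the type space of a superstable theory. We do not decide that question, even for the particular spaces of \cite[Sec.~2]{HanSemi}.

\subsection{Ultrametric semilattices}

\begin{defn}
An \emph{ultrametric semilattice} is a semilattice $L$ with an ultrametric $\delta$ such that $\delta(a\vee c,b\vee c)\leq\delta(a,b)$ for all $a,b,c$, and $\delta(0,a)=1$ for all $a\neq0$.
\end{defn}

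Fix a non-trivial ultrametric semilattice $(L,\delta)$, not necessarily complete. For $0<r\leq1$, write $a\sim_r b$ if $\delta(a,b)<r$. This is a congruence with a non-trivial quotient. Let $Z_r\subseteq\Lh$ be the set of characters that factor through $L/{\sim_r}$, and put $Z_0=\Lh$. These sets decrease as $r$ increases, and all of them contain $\top$. Let $C_r\subseteq\X(L)$ be the image of $Z_r\times Z_r\times G$. It is a closed union of layers, and its set of vertices is $Z_r$.

\begin{lem}\label{lem:scales}
\leavevmode
\begin{enumerate}
\item For $r>0$, the definable subsets of $C_r$ are the sets $E_a\cap C_r$ with $a\in L$. Each of them is determined by the vertices it contains, and $E_a\cap C_r=E_b\cap C_r$ if and only if $\delta(a,b)<r$.
\item The sets $\{(\chi,r):\chi\in Z_r\}\subseteq\Lh\times[0,1]$ and $\{(c,r):c\in C_r\}\subseteq\X(L)\times[0,1]$ are closed.
\item The set $\bigcup_{r>0}C_r$ is dense in $\X(L)$.
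\end{enumerate}
\end{lem}
\begin{proof}
The natural map $\X(L/{\sim_r})\to C_r$ is an isometric continuous bijection, hence a homeomorphism. So 1 follows from Proposition~\ref{prop:circuit}.

For 2, we have $\chi\notin Z_r$ exactly when there are $a,b$ with $\chi(a)\neq\chi(b)$ and $\delta(a,b)<r$. This is an open condition on $(\chi,r)$. The second set is therefore the image of the compact set $\{(\chi,\psi,t,r):\chi,\psi\in Z_r,\ t\in G\}$.

For 3, it suffices to show that $\bigcup_{r>0}Z_r$ is dense in $\Lh$. Fix $\chi\in\Lh$ and a finite $F\subseteq L$ containing $1$. Let $b$ be the join of $\{c\in F:\chi(c)=0\}$, so that $\chi(b)=0$. Every $c\in F$ with $\chi(c)=1$ has $c\vee b\neq b$. Choose $r>0$ so small that $c\vee b\not\sim_r b$ for all these $c$. The character vanishing exactly on $\{c:c\vee b\sim_r b\}$ lies in $Z_r$ and agrees with $\chi$ on $F$.
\end{proof}

\subsection{Shadows}

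We want each point of the circuit at scale $r$ to lie within $r$ of a `shadow' point that belongs to every non-empty definable set. To force shadows into definable sets we must solder them, and this is possible only where they are crisp. As in \cite[Sec.~2.5.2]{HanSemi}, we use two shadows, one staying close while the other moves away. Here they alternate along a separate compact coordinate $u$, which keeps the space layered.

\begin{defn}
For $(r,u)\in[0,1]\times[-1,1]$, define a pseudo-ultrametric on $\{-1,0,1\}$ by
\[
\rho(0,1)=\max(r,u),\qquad\rho(0,-1)=\max(r,-u),\qquad\rho(-1,1)=\max(r,|u|).
\]
Let $S$ be the layered space obtained from this family by Lemma~\ref{lem:operations} part 1, with points at distance $0$ identified. We write its points as $[r,u,i]$, and we call $h[r,u,i]=r$ the \emph{height}. Let $S^\pm$ be the closed set of points of the form $[r,u,\pm1]$.
\end{defn}

In some order, the three distances above are $r$, $\max(r,|u|)$ and $\max(r,|u|)$, and one of $\rho(0,\pm1)$ equals $r$. This verifies the ultrametric inequality and gives the following properties.
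\begin{itemize}
\item The height is continuous and is constant on layers. A point of height $r>0$ is $r$-isolated.
\item The points $[r,1,1]$ and $[r,-1,-1]$ are crisp for every $r$.
\item The function $\eta=d(\cdot,S^\pm)$ satisfies $\eta[r,u,0]=r$ and $\eta[r,u,\pm1]=0$. In particular, it is continuous, and $S^\pm$ contains all points of height $0$.
\end{itemize}

\begin{defn}
Put
\begin{align*}
Y&=\{(c,s)\in\X(L)\times S:c\in C_{h(s)}\},\\
W&=\{(\chi,[r,i,i]):r\in[0,1],\ \chi\in Z_r,\ i=\pm1\}\cup\{(\top,[1,0,0])\}.
\end{align*}
The space $\Y(L)$ is $Y$ with all points of $W$ soldered together.
\end{defn}

By Lemma~\ref{lem:scales} part 2, $Y$ is a closed union of layers in $\X(L)\times S$, and $W$ is a closed set of crisp points. So $Y$ and $\Y(L)$ are layered, and they have weight at most $\aleph_0+|L|$. We identify $\Ds(\Y(L))$ with the definable subsets of $Y$ that contain $W$ or are disjoint from it.

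The height of $(c,s)$ is $h(s)$. Let $Y^\pm=\{(c,s)\in Y:s\in S^\pm\}$. This set contains all points of height $0$. By Lemma~\ref{lem:scales} part 3, the points of positive height are dense in $Y^\pm$, and hence also in $Y$. Put $D_0=\varnothing$ and
\[
D_a=Y^\pm\cup\{(c,s)\in Y:c\in E_a\}\qquad\text{for }a\neq0.
\]

\begin{lem}\label{lem:embedding}
The map $a\mapsto D_a$ is an isometric homomorphism $L\to\Ds(\Y(L))$.
\end{lem}
\begin{proof}
Let $a\neq0$. The set $D_a$ is closed, and it contains $W$ because $\top(a)=1$. Since $Y$ is a union of layers,
\begin{equation}\label{eq:distance}
d((c,s),D_a)=\min(\eta(s),d(c,E_a)).
\end{equation}
This is continuous, so $D_a$ is definable. The map is a homomorphism by Proposition~\ref{prop:circuit}, and $d_H(D_0,D_a)=1=\delta(0,a)$.

Let $a$ and $b$ be distinct and non-zero, and put $r=\delta(a,b)$. At heights greater than $r$, the functions \eqref{eq:distance} for $a$ and for $b$ agree, by Lemma~\ref{lem:scales} part 1. At heights at most $r$, both take values in $[0,r]$. So $d_H(D_a,D_b)\leq r$. Since $a\not\sim_r b$, some $\chi\in Z_r$ has $\chi(a)\neq\chi(b)$. At $(\chi,[r,0,0])$ the two functions take the values $0$ and $r$. So $d_H(D_a,D_b)=r$.
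\end{proof}

\begin{lem}\label{lem:dense}
The sets $D_a$ are dense in $\Ds(\Y(L))$.
\end{lem}
\begin{proof}
Let $D\subseteq Y$ be definable, and suppose that it contains $W$ or is disjoint from $W$. We begin with two observations.

First, let $s\in S$ have height $r>0$, and put $D^s=\{c\in C_r:(c,s)\in D\}$. Since $s$ is $r$-isolated,
\[
\min(d(c,D^s),r)=\min(d((c,s),D),r)\qquad\text{for }c\in C_r.
\]
The right side is continuous in $c$, so $D^s$ is definable in $C_r$ by Fact~\ref{fact:def}. Thus Lemma~\ref{lem:scales} part 1 applies to $D^s$.

Second, fix $r>0$, $\chi\in Z_r$ and $i\in\{-1,0,1\}$. For $0<\e\leq r$, the points $(\chi,[r',u,i])$ with $\e\leq r'\leq r$ and $u\in[-1,1]$ form a connected set of $\e$-isolated points of $Y$. On this set $d(\cdot,D)$ takes values in $\{0\}\cup[\e,1]$, so it vanishes everywhere or nowhere. Therefore
\begin{equation}\label{eq:wire}
\text{whether $(\chi,[r',u,i])\in D$ is independent of $r'\in(0,r]$ and $u\in[-1,1]$.}
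\end{equation}

Suppose that $D\cap W=\varnothing$, and let $s=[r,u,i]$ with $r>0$. If $i=\pm1$, then by \eqref{eq:wire} the set $D^s$ contains no vertex, so it is empty. If $i=0$, then \eqref{eq:wire} and $(\top,[1,0,0])\notin D$ give $\top\notin D^s$. Since $\top\in E_a$ for all $a\neq0$, the set $D^s$ is again empty. Thus $d(\cdot,D)=1$ at all points of positive height. These points are dense, so $D=\varnothing=D_0$.

Suppose instead that $W\subseteq D$. If $s=[r,u,\pm1]$ with $r>0$, then by \eqref{eq:wire} the set $D^s$ contains every vertex of $C_r$, so it equals $C_r$. Since $D$ is closed, it follows that $Y^\pm\subseteq D$.

Now fix $\e\in(0,1]$, and choose $a\in L$ with $D^{[\e,0,0]}=E_a\cap C_\e$. By \eqref{eq:wire} this set contains $\top$, so $a\neq0$. Let $s=[r,u,0]$ with $r\geq\e$. For $\chi\in Z_r$, \eqref{eq:wire} gives
\[
\chi\in D^s\iff\chi\in D^{[\e,0,0]}\iff\chi(a)=1.
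\]
Hence $D^s=E_a\cap C_r$. So $D$ and $D_a$ agree at all heights at least $\e$. Both sets contain $Y^\pm$, and every point of smaller height is within $\e$ of $Y^\pm$. Therefore $d_H(D,D_a)\leq\e$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm:metric}
Let $\kappa$ be an infinite cardinal, and let $L$ be a non-trivial semilattice with a metric $\delta$. The following are equivalent.
\begin{enumerate}
\item $(L,\delta)$ is a complete ultrametric semilattice of density at most $\kappa$.
\item $(L,\delta)$ is isometrically isomorphic to $(\Ds(T),d_H)$ for a theory $T$ in a language of cardinality at most $\kappa$ such that $S_1(T)$ is ultrametric.
\item The same holds with $T$ a weakly minimal theory with trivial geometry and ultrametric models.
\end{enumerate}
\end{thm}
\begin{proof}
If the models of $T$ are ultrametric, then so is $S_1(T)$. Thus 3 implies 2.

Assume 2. We have already noted that $\Ds(T)$ is complete and has density at most $\kappa$. The Hausdorff metric of an ultrametric is an ultrametric. The inequality for joins follows from $d(x,D\cup E)=\min(d(x,D),d(x,E))$, and $d_H(\varnothing,D)=1$ for non-empty $D$. So 1 holds.

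Assume 1. Choose a dense subsemilattice $L_0\subseteq L$ of cardinality at most $\kappa$. By Proposition~\ref{prop:theory}, $\Y(L_0)$ is $S_1(T)$ for a theory $T$ of the kind required in 3. Lemmas~\ref{lem:embedding} and \ref{lem:dense} give an isometric homomorphism $L_0\to\Ds(T)$ with dense image. Since $L$ and $\Ds(T)$ are complete, it extends to a surjective isometry $L\to\Ds(T)$. The extension is a homomorphism because both join operations are continuous.
\end{proof}

Forgetting the metric gives a purely algebraic description.

\begin{cor}\label{cor:limit}
Let $\kappa$ be infinite. A non-trivial semilattice is isomorphic to $\Ds(T)$ for a theory with ultrametric models in a language of cardinality at most $\kappa$ if and only if it is the inverse limit of a sequence of semilattices of cardinality at most $\kappa$. In that case $T$ can be taken to be weakly minimal with trivial geometry.
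\end{cor}
\begin{proof}
A complete ultrametric semilattice $L$ of density at most $\kappa$ is the inverse limit of its quotients $L/{\sim_{2^{-n}}}$, each of which has at most $\kappa$ elements.

Conversely, let $L=\varprojlim L_n$ with $|L_n|\leq\kappa$, and write $a_n$ for the coordinates of $a\in L$. Let $\nu(a)$ be the least $n$ with $a_n\neq0$, with $\nu(0)=\infty$. Then $\nu(a\vee b)=\min(\nu(a),\nu(b))$. For $a\neq b$, put $\delta(a,b)=1$ if $\nu(a)\neq\nu(b)$. Otherwise put $\delta(a,b)=2^{-n}$, where $n$ is least with $a_n\neq b_n$. This makes $L$ an ultrametric semilattice of density at most $\kappa$. Along a Cauchy sequence, $\nu$ and each coordinate are eventually constant. The eventual coordinates define an element of $L$ with the eventual value of $\nu$, and the sequence converges to it. Now apply Theorem~\ref{thm:metric}.
\end{proof}

\subsection{Examples in countable languages}

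Corollary~\ref{cor:limit} applies to many semilattices whose natural metric is not an ultrametric.

\begin{cor}\label{cor:cube}
Let $L$ be a closed subset of $[0,1]^\omega$ that is a non-trivial semilattice under the coordinatewise maximum. Then $L$ is isomorphic to $\Ds(T)$ for a weakly minimal theory $T$ with trivial geometry in a countable language.
\end{cor}
\begin{proof}
Define countable partitions $\Pc_n$ of $[0,1]$ into intervals as follows. Let $\Pc_0=\{[0,1),\{1\}\}$. Obtain $\Pc_{n+1}$ by cutting each $[x,y)\in\Pc_n$ at the points $y-2^{-k}(y-x)$ for $k\geq1$. Each new interval has its closure inside $[x,y)$ and has at most half the length. So every decreasing sequence of cells, one from each $\Pc_n$, has exactly one point in its intersection.

Each $\Pc_n$ is a chain, and the map $[0,1]\to\Pc_n$ preserves maxima. Let $L_n$ be the image of $L$ in $(\Pc_n)^{n+1}$ under this map applied to the first $n+1$ coordinates. These countable semilattices form an inverse system, and $L$ embeds in its limit. An element of the limit determines a point of $[0,1]^\omega$ lying in all of the specified cells. This point is a limit of points of $L$, so it belongs to $L$. Thus $L\cong\varprojlim L_n$, and Corollary~\ref{cor:limit} applies.
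\end{proof}

We can now treat all of the semilattices in \cite[Question~2.1]{HanSemi}. For $\alpha\geq1$, Theorem~\ref{thm:all} realizes $\alpha+1$ and its reverse in languages of cardinality at most $\aleph_0+|\alpha|$. It realizes the countable semilattice with an exact pair in a countable language. For a countable meet-semilattice $K$, send each filter to the indicator function of its complement. This identifies the filters, with intersection as the join, with a closed subset of $\{0,1\}^K$ under the coordinatewise maximum. So Corollary~\ref{cor:cube} realizes the lattice of filters in a countable language. In each case the theory is weakly minimal with trivial geometry.

\subsection{Two obstructions}

Theorem~\ref{thm:all} realizes every semilattice of cardinality $2^{\aleph_0}$, but a countable language does not always suffice.

\begin{prop}\label{prop:measure}
If $T$ has a countable language, then $\Ds(T)\setminus\{S_1(T)\}$ is a countable union of proper ideals. Consequently $\Ds(T)$ is not isomorphic to the Lebesgue measure algebra of $[0,1]$.
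\end{prop}
\begin{proof}
Let $(U_n)_{n<\omega}$ be a base of non-empty open sets of $S_1(T)$. Each set $\{D\in\Ds(T):D\cap U_n=\varnothing\}$ is a proper ideal, and every proper definable subset lies in one of them.

Now let $(I_n)_{n<\omega}$ be proper ideals of the measure algebra. Since $1$ is a finite join of elements of arbitrarily small measure, there is a $b_n\notin I_n$ of measure at most $2^{-n-2}$. The join of all the $b_n$ has measure at most $\frac12$ and lies in no $I_n$.
\end{proof}

The chain $[0,1]$ and the measure algebra are listed as lattices of filters in \cite[Sec.~2.5]{HanSemi}. Neither is one, since a non-trivial lattice of filters is algebraic and so has a covering pair. Corollary~\ref{cor:cube} shows that $[0,1]$ is nevertheless realized in a countable language, while Proposition~\ref{prop:measure} shows that the measure algebra is not.

Finally, the realization part of Theorem~\ref{thm:metric} does not extend to general metrics. Give $[0,1]$ its usual metric, and add a new least element at distance $1$ from everything. The result is complete and separable, and it satisfies $\delta(a\vee b,a'\vee b')\leq\max(\delta(a,a'),\delta(b,b'))$, as every Hausdorff metric does. Its underlying semilattice is covered by Corollary~\ref{cor:cube}. However, no theory realizes it isometrically.

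\begin{prop}
There is no theory $T$ whose non-empty definable sets form an increasing family $(D_t)_{t\in[0,1]}$ with $d_H(D_s,D_t)=|s-t|$.
\end{prop}
\begin{proof}
Suppose that $T$ is such a theory, and put $X=S_1(T)=D_1$. The function $d(x,D_t)$ is continuous in $x$ and $1$-Lipschitz in $t$. Let $\ell(x)$ be the least $t$ with $x\in D_t$.

We first show that $D=\{x:\ell(x)\leq\tau(x)\}$ is definable whenever $\tau:X\to[0,1]$ is continuous and $\frac12$-Lipschitz. It is the zero set of the continuous function $\varphi(x)=d(x,D_{\tau(x)})$. Given $p_0\in X$, let $p_{n+1}$ be a point of $D_{\tau(p_n)}$ nearest to $p_n$. Then
\[
\varphi(p_{n+1})\leq|\tau(p_{n+1})-\tau(p_n)|\leq\tfrac12d(p_n,p_{n+1})=\tfrac12\varphi(p_n).
\]
So $(p_n)$ converges metrically to a point of $D$ within $2\varphi(p_0)$ of $p_0$. Thus $d(\cdot,D)\leq2\varphi$, and $D$ is definable by Fact~\ref{fact:def}.

Next, $\ell$ is injective on $X\setminus D_0$. Indeed, suppose that $p\neq q$ and $\ell(p)=\ell(q)=t>0$. Take a formula $\theta\geq0$ that vanishes at $p$ but not at $q$. The $1$-Lipschitz formula $\theta'(x)=\inf_y(\theta(y)+d(x,y))$ has the same properties. With $\tau=\max(t-\frac12\theta',0)$, we get a definable set that contains $p$ but not $q$. No $D_s$ does this.

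For $t>0$, compactness gives an $x_t\in D_t$ with $d(x_t,D_0)=t$. Since $d(\cdot,D_0)\leq\ell$, we have $\ell(x_t)=t$. By injectivity, $X\setminus D_0=\{x_t:t>0\}$, and so $\ell=d(\cdot,D_0)$. For $t>0$, there is a $y\in D_t$ with $d(x_1,y)\leq1-t$. Then $\ell(y)\geq t$, so $y=x_t$. It follows that $d(x,x_1)\leq1-\ell(x)$ for all $x\in X$. Since $\ell$ is continuous and $\ell(x_1)=1$, the set $\{x_1\}$ is definable by Fact~\ref{fact:def}. But it does not contain $D_0$, which is a contradiction.
\end{proof}

\end{document}
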